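\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\matroid}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\title[Saturating the Jacobian of an arrangement]{Saturating the Jacobian of a hyperplane arrangement, one relation at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

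\begin{document}

\begin{abstract}
The hyperplanes of an arrangement can sometimes be moved parallel to themselves, other than by a translation or a scaling, without losing any incidence of small codimension. DiPasquale, Sidman, and Traves proved that these weak perspective representations account for the polynomials of lowest degree in the saturations of the Jacobian ideal.

We give a short proof of their theorem, under a slightly weaker general position hypothesis. It uses the product rule, linear algebra, and the definition of a primary ideal. We also derive the consequences for projective dimension and for the syzygies of line arrangements, and extend the first of these to multi-arrangements over any field.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Let $\A\subset\bbP^\ell$ be an arrangement of $n$ hyperplanes over a field $\kk$ of characteristic zero, defined by a product of linear forms $Q=\alpha_1\cdots\alpha_n$. The partial derivatives of $Q$ generate the Jacobian ideal $J$, and their syzygies determine the module $D(\A)$ of logarithmic derivations. Discarding the primary components of $J$ of codimension greater than $k$ leaves a larger ideal $J^{[k]}$. Our aim is to give an elementary account of what $J^{[k]}$ contains in degree $n-1$, the degree in which $J$ is generated.

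The question goes back to Ziegler's pair~\cite{Ziegler}, two arrangements of nine lines with the same intersection lattice and different graded Betti numbers. Falk and Randell~\cite{FR} had called an arrangement \textit{formal} when relations of length three span all linear relations among its forms. Yuzvinsky~\cite{Yuz} proved that free arrangements are formal, and that only one member of Ziegler's pair is formal.

DiPasquale, Sidman, and Traves~\cite{DST} explained the example by means of \textit{weak perspective representations}, which generalize the parallel redrawings of rigidity theory~\cite{Whiteley}. Fix a sufficiently general linear form $\alpha_0$. Their main result~\cite[Theorem~6.2]{DST} says that $f=\sum\lambda_iQ/\alpha_i$ belongs to $J^{[k]}$ exactly when the forms $\beta_i=\alpha_i+\lambda_i\alpha_0$ retain every dependence among at most $k+1$ of the $\alpha_i$. (We use the numbering of the arXiv version throughout.)

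Their proof, the only earlier one we know, passes through the localizations $\A_X$ of the arrangement. It first expresses $J^{[k]}$ as the intersection of the Jacobian ideals of the $\A_X$, using the behavior of associated primes under flat extension~\cite[Proposition~5.3, Lemma~5.4]{DST}. It then replaces $f$ by a polynomial of lower degree for each flat $X$. On the geometric side it uses a map between lattices of flats, the transfer of general position from $\alpha$ to $\beta$, equations for weak perspective representations, and a classification of the trivial ones~\cite[Section~3]{DST}.

We prove the theorem (Theorem~\ref{thm:main}) without any of these steps, using one computation in each direction. If $gf=\theta(Q)$ for a polynomial $g$ and a derivation $\theta$, then
\[
g\lambda_i\equiv\theta(\alpha_i)\pmod{\alpha_i},
\]
and linearity of $\theta$ carries a relation on the $\alpha_i$ over to the $\lambda_i$. Conversely, if $\alpha_0(w)=1$, then
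\[
f+\partial_wQ=\sum_i\beta_i(w)\,\frac{Q}{\alpha_i},
\]
and placing $w$ where some of the moved hyperplanes meet deletes the corresponding terms.

The ingredients have precedents. The congruence comes from the divisibility argument that compares the two usual definitions of $D(\A)$~\cite[Proposition~4.8]{OT}. The point $w$ already appears in the proof in~\cite{DST}. Multiplying by the forms that do not vanish on a flat is a standard device; it produces, for instance, Dimca's local derivations~\cite{Dimca}. What we add is that these suffice when applied to $Q$ itself, so that the Jacobian ideals of subarrangements are never needed.

The paper is organized as follows. Sections~\ref{sec:PReps} and~\ref{sec:Jacobian} fix definitions and notation. Section~\ref{sec:Main} contains the proof of the theorem, followed by the description of $(J^{[k]}/J)_{n-1}$ and the bound on projective dimension. In Section~\ref{sec:Lines} we recover the application to Betti numbers of line arrangements. We close in Section~\ref{sec:Concluding} with multi-arrangements, where the same argument settles a point raised in~\cite[Question~8.7]{DST}. No result of~\cite{DST} is assumed in our proofs.

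\section{Relations and weak perspective representations}\label{sec:PReps}

In this section we recall the geometric notions of~\cite{DST} in the language of linear forms. Let $V=\kk^{\ell+1}$, and let $\alpha_1,\ldots,\alpha_n\in V^*$ define distinct hyperplanes in $\bbP^\ell=\bbP(V)$. Write $\A$ for this arrangement, $\matroid(\alpha)$ for the matroid of the forms, and $\alpha_I$ for the family $(\alpha_i)_{i\in I}$.

A \textit{relation} is a vector $\gamma\in\kk^n$ with $\sum\gamma_i\alpha_i=0$, and its \textit{length} is the size of its support. We say that $\lambda\in\kk^n$ \textit{satisfies} $\gamma$ if $\sum\gamma_i\lambda_i=0$. The vectors that satisfy every relation are those of the form
\[
\alpha(v):=(\alpha_1(v),\ldots,\alpha_n(v)),\qquad v\in V.
\]
The arrangement is \textit{$r$-generated} if the relations of length at most $r$ span all relations. Thus formal means $3$-generated.

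A hyperplane $H_0=\mathbb{V}(\alpha_0)$ is in \textit{rank $k$ general linear position} if it contains no flat of $\A$ of rank at most $k$. In other words, $\alpha_0$ is not in the span of $k$ or fewer of the $\alpha_i$. Since $\kk$ is infinite, such hyperplanes exist whenever $k\le\ell$.

Suppose that $H_0\notin\A$. Up to scalars, the forms that cut out the same subspace of $H_0$ as $\alpha_i$ are
\begin{equation}\label{eq:beta}
\beta_i=\alpha_i+\lambda_i\alpha_0,\qquad\lambda_i\in\kk .
\end{equation}
If $H_0$ is in rank $2$ general linear position, then the $\beta_i$ define $n$ distinct hyperplanes, because no two are proportional modulo $\alpha_0$.

\begin{defn}\label{def:prep}
The family $\beta$ in~\eqref{eq:beta} is a \textit{weak perspective representation}, or \textit{weak P-Rep}, of $\matroid(\alpha)$ from $H_0$ \textit{up to rank $r$} if $\beta_I$ is linearly dependent whenever $\alpha_I$ is linearly dependent and $|I|\le r$.
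\end{defn}

In~\cite{DST} this condition is written $\matroid(\alpha)^{[r]}\ge\matroid(\beta)^{[r]}$, using the weak order on the rank $r$ truncations. The two formulations agree, since sets with more than $r$ elements are dependent in both truncations.

We call $\beta$ \textit{trivial} if $\beta_i=\alpha_i\circ T$ for a linear map $T:V\to V$ that fixes $\ker\alpha_0$ pointwise. Such maps have the form $T(u)=u+\alpha_0(u)v$ with $v\in V$, so $\beta$ is trivial exactly when $\lambda=\alpha(v)$ for some $v$. Either $T$ is a projective transformation fixing $H_0$ pointwise, or its kernel is a point off $H_0$ at which all the $\beta_i$ vanish. These are the two kinds of trivial representation in~\cite{DST}.

\section{The Jacobian ideal and its saturations}\label{sec:Jacobian}

We now set up the algebraic side. Let $S=\kk[x_0,\ldots,x_\ell]$ and $Q=\alpha_1\cdots\alpha_n$. Write $\Der(S)=\bigoplus_j S\,\partial/\partial x_j$ for the module of $\kk$-derivations, and $\partial_v$ for the derivative in the direction $v\in V$. The \textit{Jacobian ideal} is
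\[
J=\{\theta(Q):\theta\in\Der(S)\}.
\]
It contains $Q$, by Euler's formula. The product rule gives
\begin{equation}\label{eq:product}
\theta(Q)=\sum_{i=1}^n\theta(\alpha_i)\,\frac{Q}{\alpha_i}.
\end{equation}
For $\lambda\in\kk^n$ we put $f_\lambda=\sum\lambda_iQ/\alpha_i$, so that $\partial_vQ=f_{\alpha(v)}$. Since $\alpha_i$ divides $Q/\alpha_j$ if and only if $j\neq i$, we have for any $h_1,\ldots,h_n\in S$
\begin{equation}\label{eq:divide}
\sum_{i=1}^n h_i\,\frac{Q}{\alpha_i}=0\quad\Longrightarrow\quad \alpha_i\mid h_i\ \text{ for every } i.
\end{equation}

The \textit{codimension $k$ saturation} $J^{[k]}$ is the intersection of the primary components of $J$ of codimension at most $k$. We use it through the following standard reformulation.

\begin{lem}\label{lem:sat}
A polynomial $F$ lies in $J^{[k]}$ if and only if, for each prime $P\subset S$ of codimension at most $k$, there is a $g\notin P$ with $gF\in J$.
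\end{lem}
\begin{proof}
Given $F\in J^{[k]}$ and $P$, pick an element outside $P$ from each component of codimension greater than $k$, and let $g$ be their product. Conversely, if $\mathfrak q$ is a $P$-primary component of $J$, then $gF\in J$ and $g\notin P$ force $F\in\mathfrak q$.
\end{proof}

The module of \textit{logarithmic derivations} is $D(\A)=\{\theta:\theta(Q)\in\langle Q\rangle\}$. It is the direct sum of the free module on the Euler derivation and the module $D_0=\{\theta:\theta(Q)=0\}$. Grading derivations by the degree of their coefficients, we have an exact sequence
\begin{equation}\label{eq:D0}
0\to D_0\to S^{\ell+1}\to S(n-1)\to (S/J)(n-1)\to 0 .
\end{equation}

\section{Perspective representations and polynomials of minimal degree}\label{sec:Main}

In this section we prove the main theorem and then draw its consequences. The equivalence of (1) and (3) below is~\cite[Theorem~6.2]{DST}.

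\begin{thm}\label{thm:main}
Let $k\ge1$, and let $H_0=\mathbb{V}(\alpha_0)$ be in rank $k$ general linear position with respect to $\A$. For $\lambda\in\kk^n$, put $f=\sum\lambda_iQ/\alpha_i$ and $\beta_i=\alpha_i+\lambda_i\alpha_0$. The following are equivalent:
\begin{enumerate}
\item $f\in J^{[k]}$;
\item $\lambda$ satisfies every relation of length at most $k+1$;
\item $\beta$ is a weak P-Rep of $\matroid(\alpha)$ from $H_0$ up to rank $k+1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Let $\gamma\ne0$ be a relation of length at most $k+1$. The forms occurring in it are dependent, so they generate a prime $P$ of codimension at most $k$. By Lemma~\ref{lem:sat}, $gf=\theta(Q)$ for some $g\notin P$ and some derivation $\theta$. Then~\eqref{eq:product} and~\eqref{eq:divide} give $g\lambda_i\equiv\theta(\alpha_i)\pmod{\alpha_i}$ for every $i$. Hence
\[
g\sum\gamma_i\lambda_i\equiv\theta\Big(\sum\gamma_i\alpha_i\Big)=0\pmod P .
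\]
As $g\notin P$, the constant $\sum\gamma_i\lambda_i$ is zero.

(2)$\Rightarrow$(3). If $\lambda$ satisfies the relation $\gamma$, then $\sum\gamma_i\beta_i=0$.

(3)$\Rightarrow$(1). Let $P$ be a prime of codimension at most $k$, and put $I=\{i:\alpha_i\in P\}$. Choose $B\subseteq I$ so that $\alpha_B$ is a basis for the span of $\alpha_I$; then $|B|\le k$. By general position, $\alpha_0$ and $\alpha_B$ are together independent, and hence so are $\alpha_0$ and $\beta_B$. We may therefore choose $w\in V$ with $\alpha_0(w)=1$ and $\beta_i(w)=0$ for $i\in B$. For $j\in I\setminus B$, condition (3) makes $\beta_{B\cup\{j\}}$ dependent, so $\beta_j(w)=0$ as well. Since $\lambda_i+\alpha_i(w)=\beta_i(w)$, we obtain
\[
f+\partial_wQ=\sum_{i\notin I}\beta_i(w)\,\frac{Q}{\alpha_i}.
\]
Multiplication by $g=\prod_{i\notin I}\alpha_i\notin P$ turns the right side into a multiple of $Q$. Both $Q$ and $\partial_wQ$ lie in $J$, so $gf\in J$. By Lemma~\ref{lem:sat}, $f\in J^{[k]}$.
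\end{proof}

\begin{remark}
The statement in~\cite{DST} assumes rank $k+1$ general linear position, which implies our hypothesis. The difference matters when $k=\ell$ and the $\alpha_i$ span $V^*$, as they usually do for line arrangements: read literally, the stronger hypothesis then holds for no $H_0$. Rank $k$ cannot in general be lowered further. For $k=2$, $\alpha=(x,y,x+y)$, $\alpha_0=x+2y$, and $\lambda=(0,0,1)$, condition (3) holds and (2) fails.
\end{remark}

To describe all of $J^{[k]}$ in low degree, we must know that the $f_\lambda$ are the only candidates. In~\cite{DST} this follows from the primary decomposition of $\langle Q/\alpha_1,\ldots,Q/\alpha_n\rangle$, for which see~\cite{AGT,GST}. Unique factorization is enough.

\begin{lem}\label{lem:degree}
If $k\ge2$, then every $F\in J^{[k]}$ of degree at most $n-1$ equals $f_\lambda$ for a unique $\lambda\in\kk^n$.
\end{lem}
\begin{proof}
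Fix $i$ and work in the polynomial ring $S/\langle\alpha_i\rangle$. There $Q/\alpha_i$ is a nonzero product of linear forms, and it divides every element of $J$ by~\eqref{eq:product}. For each $j\ne i$, Lemma~\ref{lem:sat} with $P=\langle\alpha_i,\alpha_j\rangle$ gives a $g$ prime to $\alpha_j$ in this ring such that $Q/\alpha_i$ divides $gF$. So the full power of $\alpha_j$ in $Q/\alpha_i$ divides $F$. It follows that $Q/\alpha_i$ divides $F$ in this ring, and the quotient is a constant $\lambda_i$ by degree.

Back in $S$, the polynomial $F-f_\lambda$ is divisible by every $\alpha_i$ and has degree less than $n$, so it is zero. Uniqueness follows from~\eqref{eq:divide}.
\end{proof}

By Theorem~\ref{thm:main}, the weak P-Reps up to rank $k+1$, identified with their vectors $\lambda$, form a subspace of $\kk^n$ that does not depend on $H_0$. Its quotient by the trivial ones is the \textit{space of non-trivial weak P-Reps} up to rank $k+1$. The next two results are~\cite[Corollaries~6.3 and~6.4]{DST}. We take $k\le\ell$, since $J^{[k]}=J$ for larger $k$.

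\begin{cor}\label{cor:quotient}
Let $2\le k\le\ell$. Then $J^{[k]}$ vanishes in degrees below $n-1$, and $(J^{[k]}/J)_{n-1}$ is isomorphic to the space of non-trivial weak P-Reps up to rank $k+1$. This space is zero if and only if $\A$ is $(k+1)$-generated.
\end{cor}
\begin{proof}
The vanishing follows from Lemma~\ref{lem:degree}. By that lemma and Theorem~\ref{thm:main}, the map $\lambda\mapsto f_\lambda$ is an isomorphism from the weak P-Reps onto $(J^{[k]})_{n-1}$. It takes the trivial ones onto $J_{n-1}=\{\partial_vQ:v\in V\}$. Finally, the vectors satisfying the relations of length at most $k+1$ coincide with those satisfying all relations exactly when the two sets of relations have the same span.
\end{proof}

\begin{cor}\label{cor:pd}
Let $2\le k\le\ell$. If $\A$ is not $(k+1)$-generated, then $\pd D(\A)\ge k-1$. In particular, free arrangements are formal.
\end{cor}
\begin{proof}
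By Corollary~\ref{cor:quotient}, $J^{[k]}\ne J$, so $S/J$ has an associated prime of codimension at least $k+1$. Hence $\pd S/J\ge k+1$, and~\eqref{eq:D0} gives $\pd D_0\ge k-1$. For the last statement take $k=2$; if $\ell\le1$, every arrangement is formal.
\end{proof}

\begin{exm}
Let $Q=xyz(x+y+z)$. Up to scale there is one relation, and it has length four. Thus $J^{[2]}$ contains all four cubics $Q/\alpha_i$, while $\dim J_3=3$. The arrangement is not $3$-generated and $\pd D(\A)=1$. This shows that ``$k$-generated'' in the second sentence of~\cite[Corollary~6.4]{DST} should be read as ``$(k+1)$-generated.''
\end{exm}

\section{Syzygies of maximal degree for line arrangements}\label{sec:Lines}

In this section $\ell=2$, $S=\kk[x,y,z]$, and $\fm=\langle x,y,z\rangle$. Here $J^{[2]}$ is the usual saturation $J^{\sat}$, so $J^{\sat}/J=H^0_\fm(S/J)$. By~\eqref{eq:D0} and Hilbert's syzygy theorem, $D_0$ has a minimal free resolution
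\[
0\to F_1\to F_0\to D_0\to0,\qquad F_i=\bigoplus_jS(-j)^{b_{i,j}}.
\]
As in~\cite{DST}, we pass from Corollary~\ref{cor:quotient} to Betti numbers by duality. The duality is known (see~\cite[Proposition~1.3]{HS} and~\cite{Sernesi}); we include a proof of the part we need. Write $M^*=\Hom_S(M,S)$.

\begin{lem}\label{lem:duality}
The module $E=\Ext^1_S(D_0,S)$ is isomorphic to $(J^{\sat}/J)(2n-2)$.
\end{lem}
\begin{proof}
The partial derivatives of $Q$ have no common factor. Indeed, an irreducible common factor would divide $Q$, while $\alpha_i$ does not divide $\partial_vQ$ when $\alpha_i(v)\ne0$. Any $\theta,\eta\in D_0\subset S^3$ are orthogonal to $\nabla Q$, so their cross product is $c(\theta,\eta)\nabla Q$ for a polynomial $c(\theta,\eta)$. This pairing defines a graded map $D_0(n-1)\to D_0^*$.

Where $Q_z$ is invertible, $D_0$ has the basis $(Q_z,0,-Q_x)$, $(0,Q_z,-Q_y)$, on which $c$ takes the value $Q_z$. So the map is an isomorphism there, and likewise where $Q_x$ or $Q_y$ is invertible. A map of reflexive modules that is an isomorphism in codimension one is an isomorphism, so $D_0^*\cong D_0(n-1)$.

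As a second syzygy, $D_0$ is free at every prime of codimension at most two. Hence the graded module $E$ has finite length. Free $S$-modules have no local cohomology $H^i_\fm$ for $i\le2$. Applying this to
\[
0\to D_0^*\to F_0^*\to F_1^*\to E\to0
\]
and then to~\eqref{eq:D0}, we get
\[
E=H^0_\fm(E)\cong H^2_\fm(D_0^*)\cong H^2_\fm(D_0)(n-1)\cong H^0_\fm(S/J)(2n-2).\qedhere
\]
\end{proof}

We now obtain~\cite[Corollary~7.2]{DST}, together with Schenck's bound~\cite{Schenck} on the degrees of the syzygies.

\begin{cor}\label{cor:betti}
For an arrangement of $n$ lines, $b_{1,j}=0$ when $j>n-1$, and $b_{1,n-1}$ is the dimension of the space of non-trivial weak P-Reps up to rank $3$. In particular, $\A$ is formal if and only if $b_{1,n-1}=0$.
\end{cor}
\begin{proof}
The presentation $F_0^*\to F_1^*\to E\to0$ has entries in $\fm$, so $E$ has $b_{1,j}$ minimal generators of degree $-j$. By Lemma~\ref{lem:duality}, $E_{-j}\cong(J^{\sat}/J)_{2n-2-j}$, which is zero for $j>n-1$ by Corollary~\ref{cor:quotient}. Thus $b_{1,j}=0$ for these $j$, and
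\[
b_{1,n-1}=\dim E_{-(n-1)}=\dim(J^{\sat}/J)_{n-1}.
\]
Apply Corollary~\ref{cor:quotient} with $k=2$.
\end{proof}

\section{Concluding Remarks and Questions}\label{sec:Concluding}

The proof of Theorem~\ref{thm:main} uses characteristic zero only to know that $Q\in J$. It is valid over any field if $Q$ is added to the generators of $J$, since a multiple of $Q$ does not affect congruences modulo $\alpha_i$.

Those congruences also make sense when no Jacobian ideal is available. Given positive integers $\m=(m_1,\ldots,m_n)$, the module of \textit{multiderivations} $D(\A,\m)$ is the kernel in the exact sequence
\begin{equation}\label{eq:multi}
0\to D(\A,\m)\to\Der(S)\xrightarrow{\ \theta\mapsto(\theta(\alpha_i))\ }\bigoplus_{i=1}^nS/\langle\alpha_i^{m_i}\rangle\to N\to0,
\end{equation}
where $N$ is the cokernel. It is suggested in~\cite[Question~8.7]{DST} that Corollary~\ref{cor:pd} should hold for these modules. With the indexing of Corollary~\ref{cor:pd}, it does. The case $k=2$ is due to Yuzvinsky~\cite{Yuz} for simple arrangements and to DiPasquale~\cite{DiP} for multi-arrangements.

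\begin{prop}\label{prop:multi}
Let $\kk$ be any field and $k\ge2$. If $\A$ is not $(k+1)$-generated, then $\pd D(\A,\m)\ge k-1$ for every $\m$.
\end{prop}
\begin{proof}
Choose $\lambda\in\kk^n$ that satisfies the relations of length at most $k+1$ but not all relations. Its class $\bar\lambda$ in $N$ is nonzero. Otherwise $\lambda_i\equiv\theta(\alpha_i)\pmod{\alpha_i}$ for some $\theta$ and all $i$, and evaluating at the origin gives $\lambda=\alpha(v)$ with $v$ the value of $\theta$ there.

Let $P$ be a prime of codimension at most $k$, and take $I$ and $B$ as in the proof of Theorem~\ref{thm:main}. Choose $v$ with $\alpha_i(v)=\lambda_i$ for $i\in B$. For $j\in I\setminus B$, both $\lambda$ and $\alpha(v)$ satisfy the relation expressing $\alpha_j$ in the basis $\alpha_B$, so $\alpha_j(v)=\lambda_j$. Now $\bar\lambda$ is also the class of $\lambda-\alpha(v)$, and is therefore killed by $\prod_{i\notin I}\alpha_i^{m_i}\notin P$.

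Hence every associated prime of the nonzero submodule $S\bar\lambda\subseteq N$ has codimension at least $k+1$, and so $\pd N\ge k+1$. The two middle terms of~\eqref{eq:multi} have projective dimensions $0$ and $1$, which gives $\pd N\le\pd D(\A,\m)+2$.
\end{proof}

The last step of the implication (1)$\Rightarrow$(2) in Theorem~\ref{thm:main} depends on the $\lambda_i$ being constants. We therefore end with a form of~\cite[Question~8.2]{DST}, which our argument does not answer.

\begin{ques}
Let $h_1,\ldots,h_n$ be linear forms. Is there a criterion as explicit as condition (2) of Theorem~\ref{thm:main} for $\sum h_iQ/\alpha_i$ to lie in $J^{[k]}$?
\end{ques}

\end{document}
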